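\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Borel homomorphisms into the least graph of\\ Borel chromatic number three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Lz}{\mathbb{L}_0}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ana}{\Sigma^1_1}
\newcommand{\Ca}{\Pi^1_1}
\newcommand{\Bor}{\Delta^1_1}
\newcommand{\Ker}{\mbox{\rm Ker}}
\newcommand{\eop}{\hfill{$\square$}\medskip}
\newcommand{\eoc}{\hfill{$\diamond$}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\noindent\emph{Abstract.} Carroy, Miller, Schrittesser and Vidny\'anszky found a Borel graph $\Lz$ which is minimum, under Borel homomorphism, among the analytic graphs of Borel chromatic number at least three. They asked which graphs admit a Borel homomorphism into $\Lz$, and gave the answer for acyclic graphs of degree at most two. We give the answer for all analytic graphs: the space must be a countable union of Borel sets whose bounded neighborhoods all have a Borel 2-coloring. We then prove a dichotomy, which shows that an explicit family of acyclic graphs detects every failure of this condition. It follows that the condition is coanalytic, and that a countable product of graphs satisfies it only if one of the factors does. Finally, we show that the graphs failing the condition have no minimal element, and that the least size of a basis for them is the dominating number $\mathfrak{d}$.\medskip

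\noindent{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 05C15, 03E17\smallskip

\noindent{\it Keywords and phrases.} basis, Borel chromatic number, Borel homomorphism, dichotomy, dominating number, odd walk

\section{Introduction}

This article is about the bottom of the quasi-order of Borel homomorphism between definable graphs, whose study goes back to [K-S-T]. A \emph{graph} on a set $X$ is an irreflexive symmetric relation on $X$. If $G,H$ are graphs on Polish spaces $X,Y$, then we write $G\preceq_BH$ (resp., $G\preceq_cH$) when some Borel (resp., continuous) map from $X$ into $Y$ sends the edges of $G$ to edges of $H$. The strict part of $\preceq_B$ is denoted by $\prec_B$. The \emph{Borel chromatic number} $\chi_B(G)$ is at most $k$ if $G$ is $\preceq_B$-below the complete graph on $k$ vertices. Our starting point is the following result, [C-M-Sc-V, Theorem 1.1] (see [MW] for another proof).

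\begin{thm} \label{L0} (Carroy, Miller, Schrittesser, Vidny\'anszky) There is a Borel graph $\Lz$ on a Polish space $\mathbb{X}_0$ such that every analytic graph $G$ on a Polish space satisfies exactly one of the following:\smallskip

\noindent (1) $\chi_B(G)\leq 2$,\smallskip

\noindent (2) $\Lz\preceq_cG$.\end{thm}

The graph $\Lz$ is acyclic and its vertices have degree at most two. The same authors determine which graphs of this form lie below it. A subset $A$ of the vertex set of such a graph has \emph{large gaps} if each connected component contains arbitrarily large finite connected sets disjoint from $A$. The next result is [C-M-Sc-V, Theorem 1.2].

\begin{thm} \label{gaps} (Carroy, Miller, Schrittesser, Vidny\'anszky) Let $G$ be an acyclic Borel graph of degree at most two on a Polish space $X$. The following are equivalent:\smallskip

\noindent (1) $G\preceq_BH$ for each Borel graph $H$ with $\chi_B(H)\geq 3$,\smallskip

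\noindent (2) there is an invariant Borel set $M$, on which $G$ has a Borel 2-coloring, such that the restriction of $G$ to $X\setminus M$ has a Borel set with large gaps meeting each component.\end{thm}

In the last section of their article, they ask for the general case.\medskip

\noindent\emph{Question 1.} Which Borel graphs have a Borel homomorphism into every Borel graph of Borel chromatic number at least three, i.e., into $\Lz$?\medskip

Apart from the graphs with a Borel 2-coloring, these are the graphs that can replace $\Lz$ in the Borel version of Theorem \ref{L0}. We answer Question 1, with no assumption on the degrees or on the cycles.\medskip

\noindent\emph{Notation.} Let $G$ be a graph on a Polish space $X$, and $A\subseteq X$. If $r\in\omega$, then $B_r(A)$ is the set of points joined to a point of $A$ by a walk of length at most $r$. We say that $A$ is \emph{invariant} if $B_1(A)=A$. A map $c:X\rightarrow 2$ is \emph{proper on} $A$ if $c(x)\neq c(y)$ for each $(x,y)\in G\cap A^2$, and $A$ is \emph{2-colorable} if there is such a Borel map. We say that $A$ is \emph{thin} if $B_r(A)$ is 2-colorable for each $r\in\omega$.

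\begin{thm} \label{char} Let $G$ be an analytic graph on a Polish space $X$. The following are equivalent:\smallskip

\noindent (1) $G\preceq_BH$ for each analytic graph $H$ on a Polish space with $\chi_B(H)\geq 3$,\smallskip

\noindent (2) $G\preceq_B\Lz$,\smallskip

\noindent (3) $X$ is a countable union of thin Borel sets,\smallskip

\noindent (4) there is a Borel map $f:X\rightarrow\omega$ such that $|f(x)-f(y)|\leq 1$ if $(x,y)\in G$, and $\{ x\in X\mid f(x)\leq n\}$ is 2-colorable for each $n\in\omega$.\smallskip

\noindent If $G$ is Borel and locally countable, then these conditions are also equivalent to\smallskip

\noindent (5) some thin Borel set meets each component of $G$.\end{thm}

These conditions assert the existence of Borel objects, and so does the definition of $\preceq_B$. Such a quantifier cannot always be removed: by [T-V], the closed subgraphs of the shift graph having a Borel 3-coloring form a ${\bf\Sigma}^1_2$-complete set. A full answer to Question 1 should therefore also describe the obstructions.

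Let $\mathfrak{N}$ be the class of analytic graphs $G$ on a Polish space with $G\not\preceq_B\Lz$. By Theorem \ref{L0}, these are the analytic graphs with $\Lz\prec_BG$. A subclass of $\mathfrak{N}$ is a \emph{basis} for $\mathfrak{N}$, with respect to $\preceq_B$ or $\preceq_c$, if each graph in $\mathfrak{N}$ is above one of its members.\medskip

\noindent\emph{Question 2.} Is there a simple basis for $\mathfrak{N}$? Does $\Lz$ have an immediate successor?\medskip

Our main result answers the first part positively. Let $\mathcal{H}$ be the set of strictly increasing sequences of positive natural numbers. We will associate to each $h\in\mathcal{H}$ an explicit locally countable acyclic Borel graph $\T_h$ on a zero-dimensional Polish space. It is obtained by gluing finite combs whose dimensions are given by $h$.

\begin{thm} \label{dicho} Every analytic graph $G$ on a Polish space satisfies exactly one of the following:\smallskip

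\noindent (1) $G\preceq_B\Lz$,\smallskip

\noindent (2) there is $h\in\mathcal{H}$ with $\T_h\preceq_cG$.\smallskip

\noindent Moreover, in case (2) there is $g:\omega^{<\omega}\rightarrow\omega$ such that $\T_h\preceq_cG$ for each $h\in\mathcal{H}$ satisfying $h(n)\geq g(h|n)$ for all but finitely many $n$.\end{thm}

Recall that $\mathfrak{b}$ (resp., $\mathfrak{d}$) is the least size of an unbounded (resp., cofinal) subset of $\omega^\omega$ under eventual domination. These cardinals are uncountable. Also, $\mathfrak{d}$ is the cofinality of $\omega^\omega$ under pointwise domination, and the least number of $K_\sigma$ sets covering $\omega^\omega$ (see [Bl, Section 2]). The \emph{product} of a sequence of graphs is the graph on the product of their vertex sets in which two points are adjacent when they are adjacent in each coordinate.

\begin{cor} \label{conseq} (a) Let $X$ be a Polish space, and $\mathcal{G}\subseteq\omega^\omega\times X^2$ be an analytic set whose sections $\mathcal{G}_\alpha$ are graphs. Then $\{\alpha\in\omega^\omega\mid\mathcal{G}_\alpha\preceq_B\Lz\}$ is coanalytic.\smallskip

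\noindent (b) Any family of fewer than $\mathfrak{b}$ graphs in $\mathfrak{N}$ has a $\preceq_c$-lower bound in $\mathfrak{N}$. In particular, the product of a sequence of analytic graphs is $\preceq_B$-below $\Lz$ if and only if one of the factors is.\end{cor}

Up to Borel homomorphic equivalence, $\Lz$ does not depend on the growth rate of the lengths used in its construction (see [C-M-Sc-V]). One might expect the same of the graphs $\T_h$, so that one of them would suffice in Theorem \ref{dicho}. This is not the case, and the second part of Question 2 has a negative answer.

\begin{thm} \label{sharp} (a) If $G\in\mathfrak{N}$, then $\{ h\in\mathcal{H}\mid G\preceq_B\T_h\}$ is contained in a $K_\sigma$ subset of $\omega^\omega$.\smallskip

\noindent (b) If $G\in\mathfrak{N}$, then there is $h\in\mathcal{H}$ with $\T_h\preceq_cG$ and $\Lz\prec_B\T_h\prec_BG$. In particular, $\mathfrak{N}$ has no minimal element and no antichain basis, for $\preceq_B$ or for $\preceq_c$.\smallskip

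\noindent (c) The least size of a basis for $\mathfrak{N}$ is $\mathfrak{d}$, for $\preceq_B$ and for $\preceq_c$.\end{thm}

Three of our tools come from earlier work. We build homomorphisms into $\Lz$ from compatible maps into finite paths, as in [C-M-Sc-V]. The passage from sets without odd walks to Borel 2-colorings (Lemma \ref{kernel}(c)) is also taken from there. We use the Gandy-Harrington topology in the way introduced for chromatic dichotomies in [K-S-T].\medskip

Section 2 contains the proof of Theorem \ref{char}. In Section 3, we define the graphs $\T_h$ and check that they are in $\mathfrak{N}$. Theorem \ref{dicho} and Corollary \ref{conseq} are proved in Section 4, and Theorem \ref{sharp} in Section 5. Section 6 compares our results with the known dichotomies and lists two questions. Our reference for classical descriptive set theory is [K].

\section{Graphs below $\Lz$: the characterization}

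We first recall the definition of $\Lz$, with a convenient numbering of the vertices.\medskip

\noindent\emph{Notation.} We set $d_0:=2$ and $d_{k+1}:=2d_k+2k+2$, so that each $d_k$ is even. We view $d_k=\{ 0,\ldots ,d_k-1\}$ as a path. The path $d_{k+1}$ consists of two copies of $d_k$, separated by $2k+2$ new vertices. The corresponding partial projection $\pi_k$ from $d_{k+1}$ onto $d_k$ is given by
$$\pi_k(i):=\pi_k(d_{k+1}-1-i):=i\ \mbox{ if }i<d_k.$$
A point of $\mathbb{X}_0$ of \emph{level} $n$ is a sequence $x=(x_k)_{k\geq n}$ with $x_k\in d_k$ and $\pi_k(x_{k+1})=x_k$, where $n=0$ or $x_n$ is not in the domain of $\pi_{n-1}$. Two points $x,y$ are $\Lz$-adjacent if $|x_k-y_k|=1$ whenever both terms are defined. It is enough to check this for large $k$, since the $\pi_k$'s preserve adjacency.

\begin{lem} \label{L0thin} The space $\mathbb{X}_0$ is a countable union of Borel sets which are thin for $\Lz$.\end{lem}

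\noindent\emph{Proof.} Let $U_n$ be the set of points of level at most $n$. As $(U_n)$ is increasing, it is enough to see that $B_n(U_n)$ is 2-colorable. By induction on $k\geq n$, the domain of the composite projection from $d_k$ onto $d_n$ is a union of intervals at mutual distance at least $2n+3$, each of them being mapped isometrically onto $d_n$. Thus any walk of length $\lambda\leq 2n+2$ between points $x,y$ of $U_n$ satisfies $\lambda\equiv x_n+y_n\pmod 2$.

So we may define $c(z):=x_n+\lambda\bmod 2$ whenever there is a walk of length $\lambda\leq n$ from $x\in U_n$ to $z$, and $c(z):=0$ if $z\notin B_n(U_n)$. The map $c$ is proper on $B_n(U_n)$, and it is Borel since $\Lz$ is locally finite.\eop

In general the sets $B_r(A)$ are only analytic, and the distance to $A$ need not be Borel. The next lemma provides a substitute for it.

\begin{lem} \label{sep} Let $G$ be an analytic graph on a Polish space $X$, and $A$ be a thin analytic set. Then there is a sequence $(Y_k)_{k\in\omega}$ of 2-colorable Borel sets with $A\subseteq Y_0$ and $B_1(Y_k)\subseteq Y_{k+1}$. In particular, $A$ is contained in a thin Borel set.\end{lem}

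\noindent\emph{Proof.} Let $c_n:X\rightarrow 2$ be Borel and proper on $B_{n+1}(A)$. The analytic set
$$E_n:=\{ x\in X\mid\exists y\in X~~(x,y)\in G\wedge c_n(x)=c_n(y)\}$$
is disjoint from $B_n(A)$. So the analytic sets $D_k:=\bigcup_{n\geq k}B_{n-k}(E_n)$ satisfy $A\cap D_0=\emptyset$ and $B_1(D_{k+1})\subseteq D_k$. The separation theorem gives a Borel set $Y_0\supseteq A$ disjoint from $D_0$. If $Y_k$ is Borel and disjoint from $D_k$, then $B_1(Y_k)$ is analytic and disjoint from $D_{k+1}$, and we separate again to get a Borel set $Y_{k+1}\supseteq B_1(Y_k)$ disjoint from $D_{k+1}$. As $E_k\subseteq D_k$, $c_k$ is proper on $Y_k$.\eop

\noindent\emph{Proof of Theorem \ref{char}.} (1) $\Leftrightarrow$ (2) This follows from Theorem \ref{L0}.\medskip

\noindent (2) $\Rightarrow$ (3) The preimage of a thin set under a Borel homomorphism is thin, and we apply Lemma \ref{L0thin}.\medskip

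\noindent (3) $\Rightarrow$ (4) In Lemma \ref{sep}, the set $\bigcup_kY_k$ is Borel and invariant, and the map $x\mapsto\min\{ k\mid x\in Y_k\}$ satisfies (4) on it. By (3), countably many such sets cover $X$. We make them disjoint, which preserves their invariance, and we glue the maps and the colorings.\medskip

\noindent (4) $\Rightarrow$ (2) We set $a_0:=0$ and $a_{k+1}:=a_k+d_{k+1}-2$. Let $c_k:X\rightarrow 2$ be Borel and proper on $\{ x\mid f(x)\leq a_{k+1}\}$. We construct Borel maps $\varphi_k:X\rightarrow d_k$ satisfying
$$\begin{array}{ll}
\mbox{(i)} & \varphi_k(x)\equiv c_k(x)\pmod 2,\cr
\mbox{(ii)} & \varphi_k(x)=c_k(x)\mbox{ if }f(x)\geq a_k,\cr
\mbox{(iii)} & |\varphi_k(x)-\varphi_k(y)|=1\mbox{ if }(x,y)\in G\mbox{ and }c_k(x)\neq c_k(y),\cr
\mbox{(iv)} & \pi_k\big(\varphi_{k+1}(x)\big) =\varphi_k(x)\mbox{ if }f(x)\leq a_k.
\end{array}$$
We start with $\varphi_0:=c_0$. Assume that $\varphi_k$ is constructed. Let $t(x):=\max\big( a_{k+1}-f(x),0\big)$, and $\theta (x)$ be the element of $\{ t(x),t(x)+1\}$ having the parity of $c_{k+1}(x)$. We set
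$$\varphi_{k+1}(x):=\left\{\begin{array}{ll}
\varphi_k(x) & \mbox{if }c_{k+1}(x)=c_k(x),\cr
d_{k+1}-1-\varphi_k(x) & \mbox{if }c_{k+1}(x)\neq c_k(x)\mbox{ and }f(x)\leq a_k,\cr
\theta (x) & \mbox{if }c_{k+1}(x)\neq c_k(x)\mbox{ and }f(x)\geq a_k.
\end{array}\right.$$
The last two lines agree when $f(x)=a_k$, by (ii) and since $d_{k+1}$ is even. Conditions (i), (ii) and (iv) are immediate.

For (iii), let $(x,y)\in G$ with $c_{k+1}(x)\neq c_{k+1}(y)$. If $f(x),f(y)\geq a_{k+1}$, then we use (ii). Otherwise $f(x),f(y)\leq a_{k+1}$, so that $c_k(x)\neq c_k(y)$. As $|f(x)-f(y)|\leq 1$, one line of the definition applies to both $x$ and $y$. For the first two lines, we use the induction hypothesis. For the last one, $\theta (x)-\theta (y)$ is odd and has absolute value at most two.

By (iv), there is a unique point $\varphi (x)\in\mathbb{X}_0$ whose term of index $k$ is $\varphi_k(x)$ for all large $k$. The map $\varphi$ is Borel. It is a homomorphism by (iii), since the ends of any edge have different $c_k$-colors if $k$ is large.\medskip

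Assume finally that $G$ is Borel and locally countable. If $A$ is a witness for (5), then the $B_r(A)$'s are witnesses for (3). If (4) holds, then the minimum $\mu (x)$ of $f$ on the component of $x$ is an invariant Borel function, and $A:=\{ x\mid f(x)=\mu (x)\}$ meets each component. The set $B_r(A)$ is 2-colorable since $f\leq k+r$ on its intersection with the invariant Borel set $\mu^{-1}(\{ k\} )$, for each $k$.\eop

\noindent\emph{Remark.} Condition (5) contains Theorem \ref{gaps}. Indeed, let $G$ be as in that theorem. If $A$ is Borel and has large gaps, then each component of the restriction of $G$ to $B_r(A)$ has an endpoint, so that $A$ is thin. Conversely, let $A$ be a thin Borel set. The union of the components contained in some $B_r(A)$ is Borel and 2-colorable, and $A$ has large gaps in the other components.

\section{Graphs made of combs}

A set $A$ fails to be thin when there are enough odd walks staying at bounded distance from $A$. Such a walk, together with walks leading from its vertices to $A$, has the shape of a comb.\medskip

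\noindent\emph{Notation.} Let $r\geq 1$ and $l\in\omega$. The \emph{comb} $\mathsf{C}_{r,l}$ is the tree on $\{ (i,j)\mid i\leq 2l+1\wedge j\leq r\}$ in which $(i,j)$ is adjacent to $(i,j+1)$, and $(i,r)$ is adjacent to $(i+1,r)$. Its \emph{spine} is the path formed by the $(i,r)$'s, and its \emph{feet} are the $(i,0)$'s. The indices $0$ and $2l+1$, and the corresponding feet, are called \emph{outer}. The \emph{middle edge} joins $(l,r)$ and $(l+1,r)$. Two consecutive feet are at distance $2r+1$, and the outer feet are at the odd distance $2r+2l+1$.\medskip

We fix an enumeration of $\omega\times (\omega^2)^{<\omega}$ in which each pair appears infinitely often. Concatenation is denoted by juxtaposition. Let $h\in\mathcal{H}$. We define a directed multigraph on $\omega$, whose edges are called \emph{arrows}. A \emph{chain from} $q$ is a finite or infinite sequence of consecutive arrows starting at $q$. The empty chain from $q$ ends at $q$. We denote by $F_q$ the set of finite chains from $0$ to $q$. We also define a chain $v_q\in F_q$, starting with $v_0:=\emptyset$. Stage $n$ of the definition is as follows.\smallskip

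\noindent - Let $(m,w)$ be the $n$th pair of the enumeration. If $m\leq n$ and $v_m\subseteq w\in\bigcup_{p\leq n}F_p$, then $(m_n,w_n):=(m,w)$. Otherwise, $(m_n,w_n):=(0,\emptyset )$. Let $p_n$ be the end of $w_n$, so that $m_n\leq p_n\leq n$.\smallskip

\noindent - The arrows ending at $n+1$ are the pairs $(n,i)$ with $i\leq 2h(n)+1$. The source of $(n,i)$ is $p_n$ if $i$ is outer, i.e., if $i\in\{ 0,2h(n)+1\}$, and $m_n$ otherwise.\smallskip

\noindent - We set $v_{n+1}:=w_n(n,0)$.\medskip

The set $F_n$ and the objects $v_n$, $m_n$, $w_n$ depend only on $h|n$, and an induction shows that
\begin{equation}\label{size}
|F_q|\leq\prod_{i<q}\big( 2h(i)+2\big) .
\end{equation}
If $w$ is a finite chain from $0$ extending $v_m$, then $(m,w)=(m_n,w_n)$ for some $n$. Taking $m=0$, we see that each finite chain from $0$ is strictly extended by some $v_{n+1}$.

The set $P_q$ of infinite chains from $q$ is therefore a nonempty closed subset of $(\omega^2)^\omega$. If $s\in F_q$, then $\gamma\mapsto s\gamma$ is a homeomorphism from $P_q$ onto $N_s:=\{ x\in P_0\mid s\subseteq x\}$. The Baire category theorem gives the following.

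\begin{lem} \label{baire} Let $\theta$ be a Borel map from $P_0$ into a countable set, and $s$ be a finite chain from $0$. Then there is $m\in\omega$ such that $s\subseteq v_m$ and $\theta$ is constant on a comeager subset of $N_{v_m}$.\end{lem}

\noindent\emph{Notation.} We associate a finite word $t_{n,a}$ to each vertex $a=(i,j)$ of $\mathsf{C}_{h(m_n),h(n)}$, by
$$t_{n,a}:=\left\{\begin{array}{ll}
w_n(n,i) & \mbox{if }j=0\mbox{ and }i\mbox{ is outer,}\cr
v_{m_n}(n,i) & \mbox{if }j=0\mbox{ and }i\mbox{ is not outer,}\cr
\mbox{the one-letter word }(n,i,j) & \mbox{if }j>0.
\end{array}\right.$$
By convention, the word $(n,i,j)$ ends at $n+1$. The vertex set of $\T_h$ is the topological sum of $P_0$ and of the spaces $\{ (n,i,j)\gamma\mid\gamma\in P_{n+1}\}$, where $i\leq 2h(n)+1$ and $1\leq j\leq h(m_n)$. We set
$$\T_h:=\{ (t_{n,a}\gamma ,t_{n,b}\gamma )\mid n\in\omega\wedge\gamma\in P_{n+1}\wedge a,b\mbox{ are adjacent in }\mathsf{C}_{h(m_n),h(n)}\} .$$
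This is a locally countable Borel graph. It is the union of copies of combs, indexed by the pairs $(n,\gamma )$. We say that the comb $(n,\gamma )$ has \emph{stage} $n$ and \emph{type} $m_n$. All its feet are in $N_{v_{m_n}}$, and its outer feet are in $N_{w_n}$. Two combs can only meet in $P_0$.\medskip

We will also use finite versions of $\T_h$. The vertices of the finite graph $K_q$ are the elements of $F_q$ and the words $(n,i,j)s$, where $s$ is a chain from $n+1$ to $q$. Its edges are defined like those of $\T_h$, with these finite chains $s$ instead of $\gamma$. The graph $K_0$ is a single point. The graph $K_{n+1}$ contains, for each arrow $(n,i)$ with source $q$, the copy $\{ x(n,i)\mid x\in K_q\}$ of $K_q$. We call it a \emph{block} with \emph{source} $q$, and we say that it is \emph{outer} if $i$ is. The blocks are pairwise disjoint, and the rest of $K_{n+1}$ is a comb of stage $n$ having one foot in each block. By induction, $K_q$ is a tree. Note that a block of $K_{n+1}$ whose source is bigger than $m_n$ is outer.

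Let $\T_h^{<n}$ be the union of the combs of stage less than $n$.

\begin{lem} \label{comp} Let $q\leq n$, and $\gamma\in P_q$ be a chain whose first arrow ends above $n$. Then $x\mapsto x\gamma$ is an isomorphism from $K_q$ onto a component of $\T_h^{<n}$. Each point of $P_0$ is in such a component. In particular, $\T_h$ is acyclic.\end{lem}

\noindent\emph{Proof.} Our map is an injective homomorphism, and $K_q$ is connected. Assume that $x\in K_q$ and $x\gamma =t_{k,a}\gamma'$, with $k<n$. The initial segments of $x\gamma$ longer than $x$ end above $n$, whereas $t_{k,a}$ ends at $k+1\leq n$. So $\gamma'=s\gamma$ for some chain $s$ from $k+1$ to $q$, and the comb $(k,\gamma')$ is the image of a comb of $K_q$. This proves the first assertion. For the second one, we cut a point of $P_0$ after its longest initial segment ending at a number at most $n$. Finally, any cycle would meet $P_0$ and be contained in some $\T_h^{<n}$.\eop

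We now prove that the two alternatives in Theorem \ref{dicho} are exclusive.

\begin{prop} \label{inN} The graph $\T_h$ is in $\mathfrak{N}$, for each $h\in\mathcal{H}$.\end{prop}

\noindent\emph{Proof.} Assume that this fails. Theorem \ref{char} and Lemma \ref{baire} give $m$ and a thin Borel set $A$ which is comeager in $N_{v_m}$. Let $c$ be Borel and proper on $B_{h(m)}(A)$. Lemma \ref{baire} gives $w\supseteq v_m$ such that $c$ is constant on a comeager subset of $N_w$. We choose $n$ with $(m_n,w_n)=(m,w)$. For comeager many $\gamma\in P_{n+1}$, all the feet of the comb $(n,\gamma )$ are in $A$, and its outer feet have the same color. Such a comb is contained in $B_{h(m)}(A)$. This is absurd since its outer feet are at odd distance.\eop

\section{Graphs strictly above $\Lz$: the basis}

Let $G$ be an analytic graph on a Polish space $X$. By [K, 7.9], there is a continuous bijection from a closed subset of $\omega^\omega$ onto $X$. We pull $G$ back and view the result as a graph on $\omega^\omega$. This does not affect the relation $G\preceq_B\Lz$, and the homomorphisms that we construct will avoid the isolated vertices. So we may assume that $X=\omega^\omega$. By relativization, we may also assume that $G$ is $\Ana$.\medskip

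We use the following standard facts, in finite powers of $\omega^\omega$ (see [Mo] for the basic effective theory).\smallskip

\noindent - The $\Bor$ sets are coded by a $\Ca$ set of natural numbers, on which membership in the coded set is uniformly $\Ana$ and $\Ca$.\smallskip

\noindent - A property $\Psi$ of sets is $\Ca$ \emph{on} $\Ana$ if $\{ n\mid\Psi (A_n)\}$ is $\Ca$ for each uniformly $\Ana$ sequence $(A_n)$. In this case, any $\Ana$ set satisfying $\Psi$ is contained in a $\Bor$ set satisfying $\Psi$. This is the first reflection theorem (see [H-Ma-Sh, Section 1]).\smallskip

\noindent - The set $\Omega :=\{ x\mid\omega_1^x=\omega_1^{\rm CK}\}$ is $\Ana$ and meets each nonempty $\Ana$ set. The topology on $\Omega$ generated by its $\Ana$ subsets is Polish, finer than the usual one, and these subsets are clopen in it (see [Lo]). This is the Gandy-Harrington topology.

\subsection{Finding combs}

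\emph{Notation.} Let $H$ be a graph on $\omega^\omega$. A set $C$ is $H$-\emph{even} if no $H$-walk of odd length has both ends in $C$. In this case, the set $H[C]$ of neighbors of points of $C$ is $H$-even too. If $H$ is $\Ana$, then $\Ker (H)$ is the set of points which are in no $H$-even $\Ana$ set. This set increases with $H$.

\begin{lem} \label{kernel} Let $H$ be a $\Ana$ graph on $\omega^\omega$.\smallskip

\noindent (a) The set $\Ker (H)$ is the complement of the union of the $H$-even $\Bor$ sets. It is $\Ana$ and $H$-invariant.\smallskip

\noindent (b) If $\Ker (H)$ is not empty, then it contains an end of an edge of $H$.\smallskip

\noindent (c) If $\Ker (H)$ is empty, then $\chi_B(H)\leq 2$.\end{lem}

\noindent\emph{Proof.} (a) Being $H$-even is $\Ca$ on $\Ana$, so that the first assertion follows by reflection. The coding of the $\Bor$ sets then shows that $\Ker (H)$ is $\Ana$. The invariance comes from the remark about $H[C]$.\medskip

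\noindent (b) Otherwise $\Ker (H)$ is itself an $H$-even $\Ana$ set.\medskip

\noindent (c) Let $C_0$ be an $H$-even $\Bor$ set. We inductively choose $H$-even $\Bor$ sets $C_{k+1}\supseteq H[C_k]$. The set $\bigcup_kC_k$ is Borel and invariant. We color each of its points with the parity of the least $k$ such that it belongs to $C_k$. Assume that $(x,y)\in H$, $x\in C_k$ and $y\in C_{k'}$, where $k\leq k'$ have the same parity. Going back and forth along this edge shows that $x\in C_{k'}$, which is absurd. So our coloring is proper. By (a), countably many such invariant sets cover $\omega^\omega$.\eop

\noindent\emph{Notation.} We say that $A\subseteq\omega^\omega$ is \emph{small} if, for each $r\in\omega$, each point of $\omega^\omega$ is in a $\big( G\cap B_r(A)^2\big)$-even $\Bor$ set. This property is $\Ca$ on $\Ana$. If $A$ is $\Ana$, then it means that $\Ker\big( G\cap B_r(A)^2\big)$ is empty for each $r$, and it implies that $A$ is thin, by Lemma \ref{kernel}.

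Let $Y$ be the set of points which are in no small $\Ana$ set. By reflection, $Y$ is the complement of the union of the small $\Bor$ sets, and is therefore $\Ana$. It is $G$-invariant since $B_1(A)$ is small if $A$ is. If $Y$ is empty, then $G\preceq_B\Lz$ by Theorem \ref{char}. \emph{We assume from now on that $Y$ is not empty.} Let $Y^*$ be the set of points of $Y$ having a $G$-neighbor.

\begin{defi} Let $r\geq 1$. A nonempty $\Ana$ set $A\subseteq Y$ is $r$-\emph{rich} if, for each nonempty $\Ana$ set $C\subseteq A$, there is $l\in\omega$ with the following property: if $r'\geq r$ and $l'\geq l$, then some homomorphism from $\mathsf{C}_{r',l'}$ into $G$ sends all the feet into $A$, and the outer feet into $C$.\end{defi}

The point is that $r$ does not depend on $C$.

\begin{lem} \label{rich} (a) The set $Y^*$ is $1$-rich.\smallskip

\noindent (b) Each nonempty $\Ana$ subset of $Y$ contains an $r$-rich set, for some $r$.\end{lem}

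\noindent\emph{Proof.} We start with two claims.\medskip

\noindent\emph{Claim 1.} {\it No nonempty $\Ana$ set $A\subseteq Y$ is $G$-even.}\medskip

Indeed, otherwise the $\Ana$ sets $A$, $G[A]$, $G\big[ G[A]\big]$, $\ldots$ are $G$-even. They cover $B_r(A)$, which is therefore disjoint from $\Ker\big( G\cap B_r(A)^2\big)$. This kernel is empty by Lemma \ref{kernel}(b). So $A$ is small, which is absurd.\eoc

\noindent\emph{Claim 2.} {\it Let $A\subseteq Y$ be a nonempty $\Ana$ set, $Z\subseteq\omega^\omega$, and $r\geq 1$. Assume that each point of $Z$ is joined to $A$ by walks of all lengths $r'\geq r$, and that each nonempty $\Ana$ subset of $A$ contains both ends of an odd walk in $Z$. Then $A$ is $r$-rich.}\medskip

Indeed, let $(z_0,\ldots ,z_{2l+1})$ be a walk in $Z$ with ends in $C$, $r'\geq r$, and $l'>l$. If $r'$ is odd, then we replace this walk with $(z_1,z_0,\ldots ,z_{2l+1},z_{2l})$. Going back and forth along an edge, we then increase its length to $2l'+1$. This gives the image of the spine. The two outer legs go back and forth along the first and the last edge, and end at $z_0$ and $z_{2l+1}$. The other legs are given by the first assumption.\eoc

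\noindent (a) By Claim 1, $Y^*$ is not empty. As it is invariant, Claim 1 also allows us to apply Claim 2 to $A=Z=Y^*$.\medskip

\noindent (b) Let $A_0\subseteq Y$ be a nonempty $\Ana$ set. Claim 1 gives an odd number $k$ such that the $\Ana$ set $A_1$ of points of $A_0$ joined to $A_0$ by a walk of length $k$ is not empty. By symmetry, each point of $A_1$ is joined to $A_1$ by a walk of length $k$. As $A_1$ is not small, there is $\rho\geq k$ such that $H:=G\cap B_\rho (A_1)^2$ has a nonempty kernel. We set $Z:=\Ker (H)\cap B_\rho (A_1)$ and $A:=Z\cap A_1$. By Lemma \ref{kernel}, $Z$ is a nonempty $H$-invariant $\Ana$ set.

Any walk of length at most $\rho$ ending in $A_1$ is an $H$-walk. So each point of $Z$ is joined to $A$ by a walk of length at most $\rho$, and in particular $A$ is not empty. Similarly, each point of $A$ is joined to $A$ by a walk of length $k$, and also by a walk of length $2$. Thus each point of $Z$ is joined to $A$ by walks of all lengths at least $\rho +k$. A nonempty $\Ana$ subset of $A$ is not $H$-even, and an odd $H$-walk with ends in it stays in $Z$. By Claim 2, $A$ is $(\rho +k)$-rich.\eop

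\subsection{The construction of the homomorphism}

\emph{Notation.} Let $h\in\mathcal{H}$. We denote by $\Omega_q$ the set $\Omega$ of the space $(\omega^\omega )^{K_q}$, and equip it with a complete metric for the Gandy-Harrington topology, depending only on $K_q$. If $s$ is a chain from $q$ to $n$ and $\varphi\in (\omega^\omega )^{K_n}$, then we define $\varphi_s\in (\omega^\omega )^{K_q}$ by $\varphi_s(x):=\varphi (xs)$.\medskip

\noindent\emph{Proof of Theorem \ref{dicho}.} By Proposition \ref{inN} and the discussion above, it is enough to find $g$ under our assumption that $Y$ is not empty.\medskip

Fix $\nu\in\omega$ and $h\in\mathcal{H}$. We try to construct nonempty $\Ana$ sets $S_n$ of homomorphisms from $K_n$ into $G$, and numbers $r_n\geq 1$, with the following properties:\smallskip

\noindent (i) $\varphi_s\in S_q$ if $\varphi\in S_n$ and $s$ is a chain from $q$ to $n$,\smallskip

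\noindent (ii) $A_n:=\{\varphi (v_n)\mid\varphi\in S_n\}$ is $r_n$-rich,\smallskip

\noindent (iii) if $n>\nu$ and $s$ is a chain from $q$ to $n$, then $\{\varphi_s\mid\varphi\in S_n\}$ is a subset of $\Omega_q$ of diameter at most $2^{-n}$.\smallskip

\noindent We always make the first possible choice, in fixed enumerations, so that $S_n$ and $r_n$ depend only on $\nu$ and $h|n$.

If $n\leq\nu$, then $S_n$ is the set of all homomorphisms from $K_n$ into $G$ with values in $Y^*$, and $r_n:=1$. As the tree $K_n$ can be folded onto any edge, $A_n=Y^*$, and Lemma \ref{rich}(a) gives (ii).

Assume that $n\geq\nu$ and that $S_0,\ldots ,S_n$ are constructed. As $v_{m_n}\subseteq w_n$, (i) shows that the nonempty $\Ana$ set $C:=\{\varphi (w_n)\mid\varphi\in S_{p_n}\}$ is contained in $A_{m_n}$. Let $l_n$ be the number associated with $C$ by the richness of $A_{m_n}$. It depends only on $\nu$ and $h|n$. We stop the construction unless
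\begin{equation}\label{fast}
h(n)\geq\max (r_n,l_n).
\end{equation}
If we have not stopped, then $h(m)\geq r_m$ for each $m\leq n$. So some homomorphism from $\mathsf{C}_{h(m_n),h(n)}$ into $G$ sends the feet into $A_{m_n}$, and the outer feet into $C$. By the definitions of these two sets, we can extend it to each block of $K_{n+1}$, using an element of $S_{p_n}$ if the block is outer and an element of $S_{m_n}$ otherwise. This shows that the $\Ana$ set $S$ of homomorphisms $\varphi$ from $K_{n+1}$ into $G$ such that $\varphi_e\in S_q$ for each arrow $e$ from some $q$ to $n+1$ is not empty.

Only finitely many chains end at $n+1$. We consider them one after the other. For a chain $s$ from $q$, we choose a nonempty $\Ana$ subset of $\Omega_q\cap\{\varphi_s\mid\varphi\in S\}$ of diameter at most $2^{-n-1}$, and we keep only those $\varphi\in S$ for which $\varphi_s$ is in it. After this, $\{\varphi (v_{n+1})\mid\varphi\in S\}$ is a nonempty $\Ana$ subset of $C\subseteq Y$. Lemma \ref{rich}(b) gives $r_{n+1}$ and an $r_{n+1}$-rich subset $A$ of it. We set $S_{n+1}:=\{\varphi\in S\mid\varphi (v_{n+1})\in A\}$. Then $A_{n+1}=A$, and (i)-(iii) hold.\medskip

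\noindent\emph{Claim.} {\it If the construction never stops, then $\T_h\preceq_cG$.}\medskip

Indeed, let $\gamma\in P_q$, and $q_k$ be the end of $\gamma |k$. By (i), the nonempty $\Ana$ sets $\{\varphi_{\gamma |k}\mid\varphi\in S_{q_k}\}$ decrease with $k$. By (iii), they are eventually clopen subsets of $\Omega_q$, with vanishing diameters. So their intersection has a single element $\Phi (\gamma )\in S_q$, which depends continuously on $\gamma$. By uniqueness, $\Phi (s\gamma )=\Phi (\gamma )_s$ if $s$ is a finite chain ending at $q$. We can therefore define a map on the vertex set of $\T_h$ by $x\gamma\mapsto\Phi (\gamma )(x)$, where $x\in K_q$ and $\gamma\in P_q$. This map is continuous. It is a homomorphism since each edge of $\T_h$ is of the form $(x\gamma ,y\gamma )$ for some edge $(x,y)$ of some $K_q$. Its values are not isolated in $G$, by the definition of $S_0$ and since the other $K_q$'s have no isolated vertex.\eoc

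If $\sigma =h|n$, then let $g(\sigma )$ be the largest of the numbers $\max (r_n,l_n)$ obtained for those $\nu\leq n$ for which the construction reaches $S_n$. This depends only on $\sigma$. We set $g(\sigma ):=0$ for the other finite sequences. If $h(n)\geq g(h|n)$ for each $n\geq\nu$, then (\ref{fast}) always holds in the construction associated with $\nu$, and the claim applies.\eop

\noindent\emph{Proof of Corollary \ref{conseq}.} (a) We may assume that $X=\omega^\omega$ and that $\mathcal{G}$ is $\Ana$. We saw that $G\preceq_B\Lz$ if and only if $Y$ is empty. Relativizing to $\alpha$, we see that $\mathcal{G}_\alpha\preceq_B\Lz$ if and only if each point is in a $\Bor (\alpha )$ set which is small relative to $\alpha$. This is a $\Ca$ condition on $\alpha$, since the coding of the $\Bor (\alpha )$ sets is uniform in $\alpha$.\medskip

\noindent (b) Theorem \ref{dicho} gives a function on $\omega^{<\omega}$ for each graph in the family. As there are fewer than $\mathfrak{b}$ of them, some $g:\omega^{<\omega}\rightarrow\omega$ dominates each of them outside a finite set. We inductively choose $h\in\mathcal{H}$ with $h(n)\geq g(h|n)$ for each $n$. Then $\T_h$ is the desired lower bound. For the last assertion, a product is below each of its factors, and above each of their common lower bounds.\eop

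\section{Lower bounds}

We now prove Theorem \ref{sharp}. The idea is that a homomorphism into $\T_{h'}$ cannot fold a path which crosses combs of two well chosen types alternately. This produces many distinct points at a controlled distance from each other, which is impossible if $h'$ grows too fast.

\subsection{Paths in $\T_h$}

Fix $h\in\mathcal{H}$. As $\T_h$ is acyclic, two vertices in the same component are joined by a unique injective walk, which we call their \emph{path}. A path between points of $P_0$ crosses some combs, each of them from one foot to another. Crossing a comb of type $m$ takes more than $2h(m)$ steps. Thus
\begin{equation}\label{short}
\begin{array}{c}
\mbox{a path of length at most }h(M)\mbox{ between points of }P_0\cr
\mbox{uses only combs of type less than }M.
\end{array}
\end{equation}
If $n$ is the largest stage of a comb used by a path, then this path lies in a copy of $K_{n+1}$, by Lemma \ref{comp}. We identify this copy with $K_{n+1}$ and speak of its blocks.

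We say that $x\in P_0$ \emph{visits} $j$ if it extends an element of $F_j$. If $x$ visits $j\leq n$ and is in a copy of $K_{n+1}$, then the source of its block is at least $j$.

\begin{lem} \label{cross} Let $s\in F_j$, and $x\neq y$ be points of $N_s$ joined by a path using only combs of type less than $j$. Let $n$ be the largest stage of these combs. Then $n\geq j$, and the path crosses a comb of stage $n$ from one outer foot to the other. In particular, it contains the middle edge of this comb, and its length is bigger than $h(n)$.\end{lem}

\noindent\emph{Proof.} The points $x,y$ are in different blocks of a copy of $K_{n+1}$. So their arrows ending at $n+1$ are different, and these arrows come after their common initial segment $s$. Thus $j\leq n$, and the sources of the two blocks are at least $j>m_n$. This implies that both blocks are outer.\eop

\begin{lem} \label{far} Let $e$ be the middle edge of a comb of stage $n$ and type $m$. If $x\in P_0$ visits some $j$ with $m<j\leq n$, then both ends of $e$ are at distance at least $h(n)$ from $x$.\end{lem}

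\noindent\emph{Proof.} We may assume that $x$ is in the component of $e$, and that it is closest to $e$ among the points visiting a number in $(m,n]$. We consider the path starting at $x$ whose last edge is $e$. Let $n'\geq n$ be the largest stage of a comb that it uses, so that it lies in a copy of $K_{n'+1}$. The source of the block of $x$ is bigger than $m$.

If $n'=n$, then this block is outer, and the path follows $h(n)$ edges of the spine before reaching $e$.

If $n'>n$, then $e$ is in another block, whose source is at least $n+1$. The path crosses the comb of stage $n'$, and leaves it at a foot which is closer to $e$ than $x$ is. This foot visits $m_{n'}$, so that $m_{n'}\notin (m,n]$. If $m_{n'}>n$, then the crossing takes more than $2h(m_{n'})$ steps. If $m_{n'}\leq m$, then both blocks are outer and the crossing takes more than $2h(n')$ steps. In both cases we are done since $h$ is increasing.\eop

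\subsection{The size of a basis}

\begin{thm} \label{bound} Let $h\in\mathcal{H}$. Then $\{ h'\in\mathcal{H}\mid\T_h\preceq_B\T_{h'}\}$ is contained in a $K_\sigma$ subset of $\omega^\omega$.\end{thm}

\noindent\emph{Proof.} Let $\varphi$ be a Borel homomorphism from $\T_h$ into $\T_{h'}$. The objects associated with $h'$ are denoted with a prime. We first replace $\varphi$ with a map $\psi :P_0\rightarrow P'_0$. If $\varphi (x)\in P'_0$, then $\psi (x):=\varphi (x)$. If $\varphi (x)=(n,i,j)\gamma$, then $\psi (x):=t'_{n,(i,0)}\gamma$ is the foot of the leg containing $\varphi (x)$. The map $\psi$ is Borel. We apply Lemma \ref{baire} three times, as follows.\smallskip

\noindent - We choose $\mu_0$ and $\delta$ such that $\varphi (x)$ and $\psi (x)$ are at distance $\delta$ for comeager many $x\in N_{v_{\mu_0}}$. We then fix $M_0$ with $h'(M_0)>2h(\mu_0)+1+2\delta$.\smallskip

\noindent - We choose $\mu_1$, $j_1\geq M_0$ and $s_1\in F'_{j_1}$ such that $v_{\mu_0}\subseteq v_{\mu_1}$, and $s_1\subseteq\psi (x)$ for comeager many $x\in N_{v_{\mu_1}}$. We then fix $M_1\geq j_1$ with $h'(M_1)>2h(\mu_1)+1+2\delta$.\smallskip

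\noindent - We choose $\mu_2$, $j_2\geq M_1$ and $s_2\in F'_{j_2}$ such that $v_{\mu_1}\subseteq v_{\mu_2}$, and $s_2\subseteq\psi (x)$ for comeager many $x\in N_{v_{\mu_2}}$.\medskip

Let $E\subseteq P_0$ be the union of the three meager sets of exceptions. We now build a path in $\T_h$ alternating between the types $\mu_0$ and $\mu_1$. We set $u_0:=v_{\mu_2}$. If $u_i$ is defined, then $n_i$ is the least $n$ with $(m_n,w_n)=(\mu_{i\bmod 2},u_i)$, and
$$u_{i+1}:=u_i\big( n_i,2h(n_i)+1\big) .$$
The sequence $(n_i)$ is strictly increasing. We set $D(k):=4h(n_k)+1+2\delta$. The function $D$ depends only on $h$ and on $(\delta ,\mu_0,\mu_1,\mu_2)\in\omega^4$.\medskip

Fix $k\geq 1$. If $\gamma\in P_{n_{k-1}+1}$ and $i<k$, then we set $\gamma_i:=(n_{i+1},0)\cdots (n_{k-1},0)\gamma\in P_{n_i+1}$. We also set
$$x_i:=u_i(n_i,0)\gamma_i\ \mbox{ if }i<k,\qquad x_k:=u_k\gamma .$$
Then $x_i$ and $x_{i+1}=u_{i+1}\gamma_i$ are the outer feet of the comb $(n_i,\gamma_i)$, which has type $\mu_{i\bmod 2}$. Each foot of these $k$ combs is of the form $t\gamma$, where the finite chain $t$ does not depend on $\gamma$. So we can choose $\gamma$ in such a way that none of these feet is in $E$.

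We set $z_i:=\psi (x_i)$, so that $z_i\in N'_{s_2}$ for each $i\leq k$. If $i<k$, then $z_i$ and $z_{i+1}$ are joined by a walk of odd length at most $D(k)$. As $\T_{h'}$ is acyclic, $z_i\neq z_{i+1}$. Let $\Pi_i$ be their path, which has length at most $D(k)$.

We say that an edge of $\T_{h'}$ is \emph{red} if it is the middle edge of a comb of type less than $M_0$ and stage at least $M_1$, and \emph{blue} if it is in a comb of type at least $M_0$. No edge is both red and blue.\medskip

\noindent\emph{Claim 1.} {\it The path $\Pi_i$ uses only combs of type less than $M_1$. If $i$ is even, then it has a red edge and no blue edge. If $i$ is odd, then it has a blue edge and no red edge.}\medskip

Indeed, let $\varepsilon :=i\bmod 2$. The images under $\psi$ of two consecutive feet of the comb $(n_i,\gamma_i)$ are joined by a path of length at most $2h(\mu_\varepsilon )+1+2\delta <h'(M_\varepsilon )$. Each edge of $\Pi_i$ is in one of these short paths, by acyclicity. By (\ref{short}), $\Pi_i$ uses only combs of type less than $M_\varepsilon\leq M_1$. In particular, it has no blue edge if $i$ is even.

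If $i$ is odd, then the short paths start in $N'_{s_1}$, and thus at points visiting $j_1\in [M_0,M_1]$. By Lemma \ref{far}, the red edges are at distance at least $h'(M_1)$ from such points. So $\Pi_i$ has no red edge.

It remains to see that $\Pi_i$ has a red or a blue edge. If it has no blue edge, then it uses only combs of type less than $M_0\leq j_2$. By Lemma \ref{cross}, applied to $s_2$, it contains the middle edge of a comb of stage at least $j_2\geq M_1$. This edge is red.\eoc

\noindent\emph{Claim 2.} {\it The points $z_0,\ldots ,z_k$ are pairwise different.}\medskip

Indeed, we orient the red and the blue edges arbitrarily, and consider the free group that they generate. A walk defines an element of this group: we read its red and blue edges in order, with exponent $1$ or $-1$ according to the direction. As $\T_{h'}$ is acyclic, each closed walk defines the identity. By Claim 1, the word read along $\Pi_i$ is not empty, and its letters are all red or all blue, according to the parity of $i$. These letters are pairwise different. So the word read along $\Pi_i,\ldots ,\Pi_{i'-1}$ is reduced and not empty if $i<i'\leq k$, and $z_i\neq z_{i'}$.\eoc

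Now let $n\in\omega$, and $k:=\prod_{i<n}\big( 2h'(i)+2\big)$. Assume that $h'(n)\geq D(k)$. By Claim 1 and since $M_1\leq j_2$, Lemma \ref{cross} applies to each $\Pi_i$. As the length of $\Pi_i$ is at most $h'(n)$, it uses only combs of stage less than $n$. So the $k+1$ points $z_i$ are in the same component of $\T_{h'}^{<n}$. But such a component contains at most $k$ points of $P'_0$, by Lemma \ref{comp} and (\ref{size}). This contradiction shows that
$$\forall n\in\omega ~~~h'(n)<D\Big(\prod_{i<n}\big( 2h'(i)+2\big)\Big) .$$
For a given $D$, the sequences satisfying this condition are the branches of a finitely branching tree, and form a compact set. As $h$ is fixed, there are only countably many possibilities for $D$.\eop

\noindent\emph{Proof of Theorem \ref{sharp}.} (a) Theorem \ref{dicho} gives $h_0$ with $\T_{h_0}\preceq_cG$, and we apply Theorem \ref{bound} to $h_0$.\medskip

\noindent (b) Let $g$ be given by Theorem \ref{dicho}. By (a), some $\beta\in\omega^\omega$ eventually dominates each $h$ with $G\preceq_B\T_h$. We inductively choose $h\in\mathcal{H}$ with $h(n)\geq g(h|n)$ and $h(n)>\beta (n)$ for each $n$. Then $\T_h\preceq_cG$ and $G\not\preceq_B\T_h$. Proposition \ref{inN} and Theorem \ref{L0} show that $\Lz\prec_B\T_h$. Finally, the members of an antichain basis would be minimal.\medskip

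\noindent (c) Let $\mathcal{D}$ be a set of $\mathfrak{d}$ functions from $\omega^{<\omega}$ into $\omega$ which is cofinal for pointwise domination. For each $g\in\mathcal{D}$, we choose $h_g\in\mathcal{H}$ with $h_g(n)\geq g(h_g|n)$ for each $n$. By Theorem \ref{dicho}, $\{\T_{h_g}\mid g\in\mathcal{D}\}$ is a $\preceq_c$-basis for $\mathfrak{N}$, and thus a $\preceq_B$-basis.

Conversely, let $\mathfrak{B}$ be a $\preceq_B$-basis. For each $G\in\mathfrak{B}$, (a) gives $\beta_G\in\omega^\omega$ eventually dominating each $h$ with $G\preceq_B\T_h$. By Proposition \ref{inN}, each $\T_h$ is above some $G\in\mathfrak{B}$. So the $\beta_G$'s form a dominating family, and $|\mathfrak{B}|\geq\mathfrak{d}$.\eop

\section{A summary and two questions}

The next table compares four properties of a graph $G$. The second column gives the least size of a basis for the graphs failing the property, and the third one gives the complexity of the property in the codes.\bigskip

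\centerline{\begin{tabular}{|c|c|c|c|}
\hline
property & size of a basis & complexity & reference\\
\hline
$\chi_B(G)\leq 2$ & $1$ & ${\bf\Pi}^1_1$ & [C-M-Sc-V]\\
\hline
$G\preceq_B\Lz$ & $\mathfrak{d}$ & ${\bf\Pi}^1_1$ & \ref{conseq} and \ref{sharp}\\
\hline
$\chi_B(G)\leq 3$ & uncountable & ${\bf\Sigma}^1_2$-complete & [T-V]\\
\hline
$\chi_B(G)\leq\aleph_0$ & $1$ & ${\bf\Pi}^1_1$ & [K-S-T]\\
\hline
\end{tabular}}\bigskip

Nothing lies strictly between the single edge and $\Lz$, by Theorem \ref{L0}, whereas something lies strictly between $\Lz$ and any larger analytic graph, by Theorem \ref{sharp}. We do not know the answers to the following questions.\medskip

\noindent\emph{Question 3.} If $\Lz\prec_BG\prec_BH$ are acyclic Borel graphs, is there a Borel graph strictly between $G$ and $H$?\medskip

\noindent\emph{Question 4.} Is there a $\preceq_B$-basis for $\mathfrak{N}$ made of graphs of bounded degree?

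\section{References}

\noindent [Bl]\ \ A. Blass, Combinatorial cardinal characteristics of the continuum, {\it Handbook of set theory}, Springer, 2010, 395-489

\noindent [C-M-Sc-V]\ \ R. Carroy, B. D. Miller, D. Schrittesser and Z. Vidny\'anszky, Minimal definable graphs of definable chromatic number at least three, {\it Forum Math. Sigma} 9 (2021), e7

\noindent [H-Ma-Sh]\ \ L. Harrington, D. Marker and S. Shelah, Borel orderings, {\it Trans. Amer. Math. Soc.} 310 (1988), 293-302

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory}, Springer, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [Lo]\ \ A. Louveau, Ensembles analytiques et bor\'eliens dans les espaces produits, {\it Ast\'erisque} 78 (1980)

\noindent [MW]\ \ T. Matos-Wiederhold, A concise proof of the $L_0$ dichotomy, {\it arXiv:2604.02589}

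\noindent [Mo]\ \ Y. N. Moschovakis, {\it Descriptive set theory}, second edition, American Mathematical Society, 2009

\noindent [T-V]\ \ S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, {\it Invent. Math.} 226 (2021), 225-249

\end{document}
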